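\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{parskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{casson}{Casson's Embedding Theorem}
\newtheorem*{furuta}{Furuta's Theorem}
\newtheorem*{taubes}{Taubes's Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CPb}{\overline{\mathbb{C}P^2}}
\DeclareMathOperator{\Int}{int}

\title{Large $\R^4$'s in Stein surfaces via spheres in the $K3$ surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bennett showed that Stein surfaces contain large exotic $\R^4$'s, with uncountably many compact equivalence classes occurring for arbitrarily large values of the Taylor invariant. We give a short proof. It applies Casson's Embedding Theorem in its classical form, and it needs no control over the resulting Casson handles and no Kirby calculus. The examples lie in boundary sums of disk bundles over $S^2$ with Euler number $-2$, so they all embed in the single hypersurface $x^2+y^2=\sin z$ of $\mathbb{C}^3$.
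\end{abstract}

\maketitle

\section{Introduction}

An exotic $\R^4$ is called \textit{large} when one of its compact, codimension-$0$ submanifolds has no smooth embedding in the standard $\R^4$. The first example is due to Freedman and is described in \cite{G0}. One represents the hyperbolic part of the homology of the $K3$ surface by Casson handles, moves these into $\#3(S^2\times S^2)$, and takes the complement of a compact core. Taubes \cite{Tau} used gauge theory on periodic ends to obtain uncountable families, whose members are distinguished by the \textit{compact equivalence classes} of Gompf \cite{G1}. Following Bi\v{z}aca and Etnyre \cite{BE}, Taylor \cite{Tay} introduced a numerical measure $\gamma$ of size and showed that it takes arbitrarily large values.

A \textit{Stein surface} is a complex surface that is biholomorphic to a closed complex submanifold of some $\mathbb{C}^N$. Gompf \cite{G2} found exotic $\R^4$'s that are Stein, while Taylor showed that an $\R^4$ with $\gamma>0$ never is. Bennett proved that such an $\R^4$ can still lie inside a Stein surface.

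\begin{theorem}[Bennett, Theorem 1.1 of \cite{B}]\label{main}
Uncountably many large $\R^4$'s embed smoothly in Stein surfaces. Moreover, there are arbitrarily large integers that are each the Taylor invariant of uncountably many compact equivalence classes of such $\R^4$'s.
\end{theorem}

\noindent This result is the basis for the applications to smoothing theory in \cite{B}, and it is used again in \cite{G3}. We know of no earlier proof other than Bennett's. Her argument needs a Casson handle whose first stage has only negative double points. To find one, she reopens the proof of Casson's Embedding Theorem and extends it by means of the Freedman--Kirby Arf invariant. She then identifies the complement of the first stage in $\CPb$ by relative Kirby calculus and puts the resulting diagram in Legendrian position.

We avoid all of these steps and prove the following more precise statement.

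\begin{theorem}\label{precise}
For $k\geq 1$, let $M_k$ be the boundary sum of $3k$ copies of the disk bundle over $S^2$ with Euler number $-2$. Then $\Int M_k$ contains a family of large $\R^4$'s, indexed by an open interval, no two of which are diffeomorphic or compactly equivalent. They all have the same Taylor invariant, which lies between $2k$ and $3k$. Every $M_k$ embeds in the Stein surface
\[S=\{(x,y,z)\in\mathbb{C}^3\mid x^2+y^2=\sin z\}.\]
\end{theorem}

\noindent Theorem \ref{main} follows at once. The idea is to run Freedman's construction with only half as many Casson handles. The manifold $M_k$ embeds smoothly in $\#kK3$, so Casson handles are needed only for the classes dual to $H_2(M_k)$. We move $M_k$ and these Casson handles into the double $M_k\cup\overline{M_k}$. The resulting $\R^4$ avoids the first half of the double, and so it lies in the second half, however complicated the Casson handles may be.

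Most of the ingredients are old. The cut-and-paste construction is Freedman's, and our way of computing its invariants is the standard one from \cite{Tau} and Section 5 of \cite{Tay}; see especially Example 5.6 there. The spheres and tori that we use in the $K3$ surface are modeled on the three nuclei of Gompf and Mrowka \cite{GM}. The closest precedent is Example 2.5 of \cite{B}, which attaches a Casson handle to the section of each nucleus and suggests that control of its first stage could refine Freedman's construction. No conclusion about Stein surfaces is drawn there. Our contribution is the observation that the smooth sections already force the Stein embedding. The deep results that we quote are the theorems of Casson, Freedman, Furuta and Taubes, all of which are also used in \cite{B}.

\textbf{Organization:} Section 2 constructs the $\R^4$'s. Section 3 computes their invariants and completes the proof of Theorems \ref{main} and \ref{precise}. Section 4 is a supplement that is not needed for either theorem. It applies the same construction to a second handlebody to recover the further properties listed in Theorem 3.4 of \cite{B}.

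\textbf{Conventions:} All $4$-manifolds are connected and oriented. Manifolds and embeddings are smooth unless they are called topological. An $\R^4$ is any smooth manifold homeomorphic to Euclidean $4$-space. A \textit{shaved ball} is the image of a topological embedding of $B^4$ that has bicollared boundary and is a smooth embedding near some boundary point. Homology has integer coefficients unless others are shown.

\section{Casson handles dual to a handlebody}

We use two properties of a Casson handle $CH$ attached along a framed circle. First, $CH$ embeds smoothly in the standard open $2$-handle $D^2\times\R^2$ attached along the same framed circle \cite{C}. Second, $CH$ is homeomorphic to that handle (Theorem 1.1 of \cite{F}). Both maps are the identity on the attaching region. We also use Freedman's theorem that a compact, contractible topological $4$-manifold bounded by $S^3$ is homeomorphic to $B^4$. Casson handles are supplied by the following result (\cite{C}; see also Theorem 3.1 of \cite{F}).

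\begin{casson}
Let $E$ be a simply connected $4$-manifold, and let $\mu_1,\dots,\mu_n$ be disjoint framed circles in $\partial E$ bounding immersed disks $D_1,\dots,D_n$. Assume that $D_i\cdot D_j=0$ for all $i$ and $j$, where $D_i\cdot D_i$ is computed using the framing of $\mu_i$. Assume also that there are classes $\beta_j\in H_2(E)$ of even square with $D_i\cdot\beta_j=\delta_{ij}$. Then $E$ contains disjoint Casson handles attached along the framed circles $\mu_i$.
\end{casson}

\noindent The condition $D_i\cdot D_i=0$ only identifies the framing, since a Casson handle is attached with the framing for which its first stage disk has square zero. We will apply this theorem in the complement of a handlebody.

\begin{definition}\label{balanced}
Let $M$ be obtained from $B^4$ by attaching $n$ two-handles, and suppose that $M$ is embedded, preserving orientation, in a closed spin $4$-manifold $X$. We call $(X,M)$ a \textit{balanced pair of weight $k\geq 1$} if
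\begin{enumerate}
\item[(a)] $X-\Int M$ is simply connected,
\item[(b)] $b^+(X)=n$ and $\sigma(X)=-16k$, and
\item[(c)] for a basis $a_1,\dots,a_n$ of $H_2(M)$, there are classes $f_1,\dots,f_n\in H_2(X)$ with $a_i\cdot f_j=\delta_{ij}$ and $f_i\cdot f_j=0$ for all $i$ and $j$.
\end{enumerate}
\end{definition}

\noindent If (c) holds for one basis, then it holds for every basis. The Kummer construction provides the examples that we need.

\begin{lemma}\label{kummer}
There is an embedding of $M_k$ in $\#kK3$ that forms a balanced pair of weight $k$.
\end{lemma}

\begin{proof}
Consider the following tori in $T^4=\R^4/\Z^4$:
\[P_1=\{x_2=0,\ x_3=\tfrac12\},\quad P_2=\{x_3=0,\ x_1=\tfrac12\},\quad P_3=\{x_1=0,\ x_2=\tfrac12\},\]
\[T_i=\{x_i=\tfrac14,\ x_4=\tfrac i8\}\quad (i=1,2,3).\]
The $P_i$ are disjoint. Each is invariant under $x\mapsto -x$ and contains four of the sixteen fixed points. The six tori $\pm T_i$ are disjoint as well. The torus $T_i$ meets $P_i$ transversely in one point and misses $P_j$ for $j\neq i$.

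The $K3$ surface is obtained by blowing up the fixed points and dividing by the involution. Since $SO(4)$ is connected, rotating the local complex coordinates used for a blow-up does not change the resulting smooth manifold. So we may take each $P_i$ to be a complex line near its fixed points. Its proper transform then has square $-4$ and is the branched double cover of a sphere $\Sigma_i\subset K3$ of square $-2$. The $T_i$ descend to disjoint tori of square zero, which we orient so that $\Sigma_i\cdot T_j=\delta_{ij}$. The exceptional sphere over a fixed point of $P_i$ meets $\Sigma_i$ once transversely and misses the other $\Sigma_j$. Hence the meridians of the $\Sigma_i$ are nullhomotopic in the complement of the three spheres. As $K3$ is simply connected, so is this complement.

Form $\#kK3$ away from these surfaces, and join tubular neighborhoods of the $3k$ spheres along $3k-1$ arcs to obtain a copy of $M_k$. Removing arcs does not change the fundamental group of a $4$-manifold, so (a) holds. Condition (b) holds because $b^+(K3)=3$ and $\sigma(K3)=-16$, and the tori give (c).
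\end{proof}

The next lemma finds balls in $M$ that can be cut out and smoothly replaced by a definite manifold.

\begin{lemma}\label{balls}
Let $(X,M)$ be a balanced pair of weight $k$. For $0<t<1$, there are shaved balls $B_t\subset\Int M$ and compact topological $4$-manifolds $V_t\subset\overline{X}$ such that
\begin{enumerate}
\item $B_s\subset\Int B_t$ whenever $s<t$,
\item $V_t$ is simply connected, and its intersection form is even, unimodular and positive definite of rank $16k$, and
\item there is an orientation-preserving diffeomorphism from a neighborhood of $\partial B_t$ to a neighborhood of $\partial V_t$ that carries the part in $B_t$ onto the part in $V_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first attach Casson handles to $M$ inside $E=X-\Int M$. Excision and duality identify $H_2(X,E)$ with $\operatorname{Hom}(H_2(M),\Z)$, and $H_1(E)=0$. This gives an exact sequence
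\begin{equation}\label{sequence}
H_2(E)\to H_2(X)\to\operatorname{Hom}(H_2(M),\Z)\to 0,
\end{equation}
whose second map is given by intersection numbers. Let $a_1,\dots,a_n$ be the basis of $H_2(M)$ determined by the $2$-handles, and choose $f_1,\dots,f_n$ as in (c). Let $c_i$ be the cocore of the $i$th handle, oriented so that $a_i\cdot c_j=\delta_{ij}$. Frame $\mu_i=\partial c_i$ by a parallel copy of $c_i$.

Each $\mu_i$ bounds an immersed disk $D_i$ in $E$. The class $f_i-[c_i\cup D_i]$ is orthogonal to every $a_j$, so it comes from $H_2(E)=\pi_2(E)$. After tubing $D_i$ to an immersed sphere, we may therefore assume that $[c_i\cup D_i]=f_i$. Then $D_i\cdot D_j=f_i\cdot f_j=0$ for all $i$ and $j$. The classes
\[\beta_j=a_j-\sum_l(a_j\cdot a_l)f_l\]
are orthogonal to every $a_i$, so they too come from $H_2(E)$. They satisfy $D_i\cdot\beta_j=f_i\cdot\beta_j=\delta_{ij}$, and their squares are even because $X$ is spin. Casson's Embedding Theorem now gives disjoint Casson handles $CH_i\subset E$ attached along the framed circles $\mu_i$. Define the open set
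\[W=\Int M\cup CH_1\cup\dots\cup CH_n\subset X.\]

Next we move $W$ into the double $DM=M\cup\overline M$. Turning the handles of $\overline M$ upside down shows that $DM$ is $M^+\cup(4\text{-handle})$, where $M^+$ is $M$ with standard $2$-handles attached along the same framed circles $\mu_i$. Thus $M^+$ is simply connected and bounded by $S^3$. Its intersection form has rank $2n$, and has signature zero because $DM$ is a double. The two properties of Casson handles give a smooth embedding $\iota:W\to DM$ and a homeomorphism $h:\Int M^+\to W$, both equal to the identity on $\Int M$.

Let $M'$ be $M$ with an open boundary collar removed, so that $DM-M'$ is diffeomorphic to $\Int\overline M$. Choose a collar $S^3\times[0,1]$ of $\partial M^+=S^3\times 0$ that is thin enough to miss $M'$. Over a small open set $U\subset\partial M^+\cap\partial M$ away from the new handles, we take the collar to be smooth and contained in $M$. Then $h$ is the identity on $U\times(0,1]$. For $0<t<1$, define
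\[C_t=h\bigl(M^+-S^3\times[0,t)\bigr),\qquad B_t=DM-\Int\iota(C_t),\qquad V_t=X-\Int C_t.\]
Each $C_t$ is homeomorphic to $M^+$ and contains $M'$ in its interior. Its boundary is a bicollared $3$-sphere that is smooth along $U\times t$.

By the theorems of van Kampen and Mayer--Vietoris, $B_t$ and $V_t$ are simply connected and the intersection forms split as
\[Q_{DM}=Q_{C_t}\oplus Q_{B_t},\qquad Q_X=Q_{C_t}\oplus Q_{V_t}.\]
Comparing ranks in the first splitting gives $H_2(B_t)=0$. So $B_t$ is contractible, and it is a shaved ball by Freedman's theorem. It lies in $DM-M'\cong\Int\overline M$. In the second splitting, $b^+(C_t)=n=b^+(X)$. Hence the even, unimodular form $Q_{V_t}$ is negative definite of rank $16k$. The $B_t$ are nested because the $C_t$ are, and $\iota^{-1}$ provides the diffeomorphism in (3). Reversing all orientations finishes the proof.
\end{proof}

\section{Large $\R^4$'s and their invariants}

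We recall the two invariants of Theorem \ref{main} in the case of $\R^4$'s, following \cite{Tay} and \cite{B}.

\begin{definition}
Let $R$ and $R'$ be $\R^4$'s. For a shaved ball $B\subset R$, let $b(B)$ be the minimum of $\frac12b_2(N)$ over all closed spin $4$-manifolds $N$ with hyperbolic intersection form in which $\Int B$ embeds. The \textit{Taylor invariant} $\gamma(R)$ is the supremum of the numbers $b(B)$. We write $R\leq R'$ if the interior of each shaved ball in $R$ is orientation-preserving diffeomorphic to the interior of a shaved ball in $R'$. We call $R$ and $R'$ \textit{compactly equivalent} if $R\leq R'\leq R$.
\end{definition}

Each invariant is controlled by a result from gauge theory. The first is Theorem 1 of \cite{Fu}, applied to $N\#(S^2\times S^2)$. The second is a special case of Theorem 1.4 of \cite{Tau}.

\begin{furuta}
Every closed spin $4$-manifold $N$ satisfies $b_2(N)\geq\frac54|\sigma(N)|$.
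\end{furuta}

\begin{taubes}
Let $V$ be a compact, simply connected topological $4$-manifold bounded by $S^3$, whose intersection form is nonzero, even and definite. Let $A$ be a compact, simply connected topological cobordism from $S^3$ to $S^3$ with $H_2(A)=0$. Then $V\cup A\cup A\cup\cdots$ has no smooth structure in which the shift from each copy of $A$ to the next is an orientation-preserving diffeomorphism between neighborhoods of infinity.
\end{taubes}

\begin{lemma}\label{invariants}
Let $(X,M)$ be a balanced pair of weight $k$, and let $R_t=\Int B_t$ for the balls of Lemma \ref{balls}. Then each $R_t$ is a large $\R^4$ with $2k\leq\gamma(R_t)\leq b_2(M)$. No two of the $R_t$ are diffeomorphic or compactly equivalent.
\end{lemma}

\begin{proof}
The double $DM$ contains $R_t$. It is spin with signature zero, so its form is hyperbolic, of rank $2b_2(M)$. This gives the upper bound.

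For the lower bound, choose $s<u<t$ and suppose that $R_u$ embeds in a closed spin $4$-manifold $N$ of signature zero. Orient $N$ compatibly with $R_u$. By Lemma \ref{balls}(3), the closed manifold $(N-R_s)\cup V_s$ is smooth. It is spin, because its two pieces are spin and meet in a $3$-sphere. Its signature is $16k$ and its second Betti number is $b_2(N)+16k$, so Furuta's Theorem gives $b_2(N)\geq 4k$. Thus $\gamma(R_t)\geq b(B_u)\geq 2k$. In particular, a compact, codimension-$0$ submanifold of $R_t$ containing $B_u$ cannot embed in $S^4$, so $R_t$ is large.

We claim next that there is no embedding $\varphi:R_u\to R_s$ when $s<u$. Suppose that there is one. Replacing $\varphi$ by $\varphi\circ\varphi$, we may assume that it preserves orientation. Now $\varphi(B_s)$ is a ball with bicollared boundary in the interior of $B_s$. So $A=B_s-\varphi(R_s)$ is a simply connected cobordism from $\varphi(\partial B_s)$ to $\partial B_s$ with $H_2(A)=0$. Form $V_s\cup A\cup A\cup\cdots$ by using $\varphi$ to glue the outer boundary $\partial B_s$ of each piece to the inner boundary $\varphi(\partial B_s)$ of the next. Here $\partial V_s$ is identified with $\partial B_s$ by Lemma \ref{balls}(3). Each gluing map extends to a diffeomorphism between neighborhoods of these spheres. The union therefore has a smooth structure preserved by the shift, contrary to Taubes's Theorem.

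Finally, given $s<t$, choose $u$ between them. The interior of the shaved ball $B_u\subset R_t$ does not embed in $R_s$. So $R_t$ is neither diffeomorphic nor compactly equivalent to $R_s$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{precise}]
Apply Lemma \ref{invariants} to the pair from Lemma \ref{kummer}. Since the $R_t\subset\Int M_k$ are nested, $\gamma(R_t)$ is a nondecreasing function of $t$ with values in $\{2k,\dots,3k\}$. It is therefore constant on some open interval, and this interval indexes the required family.

It remains to embed $M_k$ in $S$. The hypersurface $S$ is closed in $\mathbb{C}^3$, and it is nonsingular because $\sin z$ has only simple zeros. So it is Stein. It is connected, since the projection to $z$ has connected fibers and a continuous section given by $x+iy=1$, $x-iy=\sin z$. The real locus $S\cap\R^3$ is a disjoint union of $2$-spheres, one over each interval $2\pi j\leq z\leq 2\pi j+\pi$. Multiplication by $i$ is an orientation-reversing isomorphism from the tangent bundle of each sphere to its normal bundle, so each has square $-2$. Joining tubular neighborhoods of $3k$ of these spheres along arcs gives an orientation-preserving embedding of $M_k$ in $S$. This proves Theorem \ref{precise}, and letting $k$ grow proves Theorem \ref{main}.
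\end{proof}

\section{End-sums and embeddings in $\CPb$}

Bennett's examples have further properties, which she uses when end-summing. In particular, each lies in a compact Stein surface and also in a single copy of $\CPb$. For the first property we recall Eliashberg's criterion (see \cite{G2}): attaching $2$-handles to $B^4$ along a Legendrian link, each with framing one less than its Thurston--Bennequin number $tb$, produces a compact Stein surface. The Legendrian unknot with $tb=-1$ shows that $M_k$ is one. To obtain the second property as well, we use a different balanced pair. The Dehn twists below are a nonorientable version of those in the proof of Lemma 2.2 of \cite{B}.

\begin{lemma}\label{second}
For each $k\geq 1$, there is a balanced pair $(X,M)$ of weight $k$ in which $M$ is a compact Stein surface with $b_2(M)=4k$ that embeds in $\CPb$ preserving orientation.
\end{lemma}

\begin{proof}
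Set $n=4k$. For $m\geq1$, let $F_m\subset\#m\CPb$ be the connected sum of the $m$ exceptional spheres with $n$ small copies of one unknotted $\R P^2\subset S^4$, and let $N_m$ be its exterior. An unknotted $\R P^2$ has one minimum, one half-twisted band and one maximum. The usual procedure for surface complements (Section 6.2 of \cite{GS}) thus describes $N_m$ by a dotted circle, $m$ meridians of it with framing $-1$, and the $0$-framed closure of the $2n$-strand braid $\beta=\sigma_1\sigma_3\cdots\sigma_{2n-1}$ with the dotted circle as axis. We have chosen the handedness of $\R P^2$ so that $\beta$ is positive. Each $N_m$ is simply connected, and it is spin because $F_m$ is dual to $w_2$.

Let $M=N_1\subset\CPb$. Canceling the $1$-handle against the meridian adds a full left twist to $\beta$. This leaves an $n$-component link whose framings and pairwise linking numbers all equal $-4$. To draw it as a Legendrian link, take $2n$ vertical translates of the front of the unknot with $tb=-1$ and insert $\beta$. Each component has two right cusps, two negative crossings and one positive crossing, so it has $tb=-3$. Hence $M$ is Stein.

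Our $\R P^2$ has normal Euler number $2\epsilon$ for a sign $\epsilon$. The same diagram with $n=m=1$ has boundary $L(4,1)$, which is then a circle bundle over $\R P^2$ with Euler number $\pm(2\epsilon-1)$. The fundamental group of this bundle has order $4|2\epsilon-1|$, so $\epsilon=1$. Thus $F_m$ has normal Euler number $2n-m$ in general. Now fix $m=4n-1$. Then $\partial N_1$ and $-\partial N_m$ are circle bundles over $F=\#n\R P^2$ with the same odd Euler number. So every diffeomorphism of $F$ is covered by an orientation-preserving bundle isomorphism between them.

We choose this isomorphism to match the spin structures induced from $N_1$ and $N_m$. If $\pi:Y\to F$ is either bundle, then the orientation of $Y$ identifies $TY$ with $\pi^*(TF\oplus\det TF)$. Since the Euler number is odd, $\pi^*$ is an isomorphism on $H^1(\,\cdot\,;\Z_2)$. So spin structures on $Y$ correspond to those on $TF\oplus\det TF$. By Lemma 1.7 and Theorem 3.2 of \cite{KT}, these correspond naturally and bijectively to functions $q:H_1(F;\Z_2)\to\Z_4$ satisfying
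\[q(x+y)=q(x)+q(y)+2(x\cdot y).\]
The cores $x_1,\dots,x_n$ of the crosscaps form a basis with $x_i\cdot x_j=\delta_{ij}$, so $q(x_i)=\pm1$. For each of our two functions this value is independent of $i$, because an ambient isotopy permutes the $\R P^2$ summands and the exterior has a unique spin structure. If the two values agree, we cover the identity of $F$. Otherwise, we divide the crosscaps into $k$ groups of four and, for each group, perform a Dehn twist along a curve passing once through its four crosscaps. The twist sends $x_i$ to the sum of the other three classes in its group, on which $q$ equals $3q(x_i)=-q(x_i)$. In both cases we obtain a closed, simply connected spin manifold $X_0=N_1\cup N_m$.

Counting handles gives $\chi(X_0)=(n+1)+(n+m)=6n$. Since $H_2(F;\mathbb{Q})=0$, additivity of the signature gives $\sigma(X_0)=-1-m=-4n=-16k$. Hence $b^+(X_0)=n-1$. Let $X=X_0\#(S^2\times S^2)$, with the sum taken away from $M$. Then (a) and (b) of Definition \ref{balanced} hold.

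For (c), recall that all entries of the linking matrix of $M$ are equal. So $H_2(M)$ has a basis $a_1,\dots,a_n$ in which $a_2,\dots,a_n$ are orthogonal to all of $H_2(M)$. The sequence \eqref{sequence} for $X_0$ gives classes $f_j\in H_2(X_0)$ with $a_i\cdot f_j=\delta_{ij}$. For $j\geq2$, adding $a_j$ to $f_i$ preserves these equations. It increases $f_i\cdot f_j$ by $1$ if $i\neq j$ and by $2$ if $i=j$, and it changes no other product among the $f$'s. Since the form is even, we can make all of these products vanish except possibly $f_1\cdot f_1$. We correct that one by adding to $f_1$ a class of the opposite square from $S^2\times S^2$.
\end{proof}

We can now recover Theorem 3.4 of \cite{B}. Write $\natural_r$ for the end-sum of $r$ copies of an open $4$-manifold. The end-sum of the interiors of shaved balls is the interior of their boundary sum, taken along the smooth parts of their boundaries \cite{G1}. If $M$ is a Stein handlebody, then $\natural_r\Int M$ is Stein for $r\leq\infty$, since it is formed by adding $0$- and $1$-handles \cite{G2}.

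\begin{theorem}
For each $k\geq1$, there are an $\R^4$, denoted $L$, and a compact Stein surface $M$ such that the following hold for every integer $r\geq1$, with all maps preserving orientation.
\begin{enumerate}
\item $2kr\leq\gamma(\natural_rL)\leq4kr$.
\item $\natural_rL$ embeds as the interior of a shaved ball in the Stein surface $\natural_r\Int M$, and $\natural_\infty L$ embeds in the Stein surface $\natural_\infty\Int M$.
\item Outside compact, codimension-$0$ submanifolds, $\natural_rL$ is diffeomorphic to an open, simply connected $4$-manifold $Z_r$ whose form is even, unimodular and positive definite of rank $16kr$.
\item $\natural_rL$ embeds as the interior of a shaved ball in $\#r\CPb$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma \ref{balls} to the pair from Lemma \ref{second}, fix $t$, and let $L=\Int B_t$. Then $B_t$ is a shaved ball in each of $\Int M$, $\CPb$ and $DM$. Joining copies of $B_t$ along thickened arcs embeds $\natural_rL$ as the interior of a shaved ball in $\natural_r\Int M$, in $\#r\CPb$ and in $\#rDM$. The first of these constructions also works for $r=\infty$. In that case the boundary of the image is still bicollared and somewhere smooth, although it is no longer compact. This proves (2), (4) and the upper bound in (1).

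For (3), let $Z_r$ be the interior of the boundary sum of $r$ copies of $V_t$, formed along the same smooth $3$-disks as the boundary sum of the copies of $B_t$. By Lemma \ref{balls}(3), the two interiors agree outside compact sets, which we enlarge to corresponding smooth submanifolds. For the lower bound in (1), choose $s<u<t$. Then $\natural_rL$ contains a shaved ball that is a boundary sum of $r$ copies of $B_u$. If its interior embeds in a closed spin manifold $N$ of signature zero, we replace all $r$ copies of $B_s$ by $V_s$, as in Lemma \ref{invariants}. Furuta's Theorem then gives $b_2(N)\geq4kr$.
\end{proof}

\begin{thebibliography}{Tau}

\bibitem[B]{B} J. Bennett, \textit{Exotic smoothings via large $\R^4$'s in Stein surfaces}, Algebr. Geom. Topol. \textbf{16} (2016), 1637--1681; arXiv:1410.6454.

\bibitem[BE]{BE} \v{Z}. Bi\v{z}aca and J. Etnyre, \textit{Smooth structures on collarable ends of $4$-manifolds}, Topology \textbf{37} (1998), 461--467.

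\bibitem[C]{C} A. Casson, \textit{Three lectures on new infinite constructions in $4$-dimensional manifolds}, \`A la recherche de la topologie perdue, Progr. Math. \textbf{62}, Birkh\"auser, 1986, 201--244.

\bibitem[F]{F} M. Freedman, \textit{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17} (1982), 357--453.

\bibitem[Fu]{Fu} M. Furuta, \textit{Monopole equation and the $11/8$-conjecture}, Math. Res. Lett. \textbf{8} (2001), 279--291.

\bibitem[G0]{G0} R. Gompf, \textit{Three exotic $\R^4$'s and other anomalies}, J. Differential Geom. \textbf{18} (1983), 317--328.

\bibitem[G1]{G1} R. Gompf, \textit{An infinite set of exotic $\R^4$'s}, J. Differential Geom. \textbf{21} (1985), 283--300.

\bibitem[G2]{G2} R. Gompf, \textit{Handlebody construction of Stein surfaces}, Ann. of Math. \textbf{148} (1998), 619--693.

\bibitem[G3]{G3} R. Gompf, \textit{Group actions, corks and exotic smoothings of $\R^4$}, Invent. Math. \textbf{214} (2018), 1131--1168.

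\bibitem[GM]{GM} R. Gompf and T. Mrowka, \textit{Irreducible $4$-manifolds need not be complex}, Ann. of Math. \textbf{138} (1993), 61--111.

\bibitem[GS]{GS} R. Gompf and A. Stipsicz, \textit{$4$-manifolds and Kirby calculus}, Grad. Stud. Math. \textbf{20}, Amer. Math. Soc., 1999.

\bibitem[KT]{KT} R. Kirby and L. Taylor, \textit{Pin structures on low-dimensional manifolds}, Geometry of low-dimensional manifolds 2, London Math. Soc. Lecture Note Ser. \textbf{151}, Cambridge Univ. Press, 1990, 177--242.

\bibitem[Tau]{Tau} C. Taubes, \textit{Gauge theory on asymptotically periodic $4$-manifolds}, J. Differential Geom. \textbf{25} (1987), 363--430.

\bibitem[Tay]{Tay} L. Taylor, \textit{An invariant of smooth $4$-manifolds}, Geom. Topol. \textbf{1} (1997), 71--89.

\end{thebibliography}

\end{document}
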